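\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{theoremx}{Theorem}
\renewcommand{\thetheoremx}{\Alph{theoremx}}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\pp}{\mathfrak{p}}
\newcommand{\Kn}{\mathcal{K}_n}
\newcommand{\JK}{J_{\mathcal{K}_n}}
\newcommand{\Dc}{\mathcal{D}_c(G)}

\begin{document}

\title[v-numbers and connected domination]{An elementary proof of the
connected domination formula for v-numbers of binomial edge ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jaramillo-Velez and Seccia showed that, for a connected non-complete graph
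$G$, the v-number of the binomial edge ideal $J_G$ at its determinantal prime
is the connected domination number of $G$. We give a short, self-contained
proof over an arbitrary field. One inequality is a telescoping sum along a
path. The other follows by differentiating a relation among the $2$-minors,
which reduces it to membership in a monomial ideal. The proof uses no Gr\"obner
basis, no primary decomposition, and not even the radicality of $J_G$.
\end{abstract}

\maketitle

\section{Introduction}

Let $I$ be a homogeneous ideal in a standard graded polynomial ring $S$ over a
field $K$. Each associated prime $\pp$ of $I$ can be written as $(I:f)$ for
some form $f$, and the \emph{localization of the {\rm v}-number} of $I$ at
$\pp$ records the least degree in which this is possible:
$$
{\rm v}_{\pp}(I):=\min\{d\geq 0\mid (I:f)=\pp\ \text{ for some } f\in S_d\}.
$$
The smallest of these integers is the v-number ${\rm v}(I)$. It first appeared
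in the work of Cooper et al.\ on Reed--Muller-type codes \cite{CSTPV}, and
Jaramillo and Villarreal described it combinatorially for squarefree monomial
ideals \cite{JV}.

Our subject is the binomial edge ideal $J_G$ of a connected simple graph $G$ on
$[n]=\{1,\dots,n\}$. One of its associated primes is the ideal $\JK$ of the
complete graph, and the v-number there is a classical graph invariant. A set
$B\subseteq[n]$ is a \emph{connected dominating set} if it induces a connected
subgraph and each vertex outside $B$ has a neighbour in $B$. The least size of
such a set is the \emph{connected domination number} $\gamma_c(G)$. As in
\cite{JS}, we write $\Dc$ for the family of sets $B\subseteq[n]$ such that any
two distinct non-adjacent vertices of $G$ are joined by a path whose inner
vertices lie in $B$. We give a new proof of the following result of
Jaramillo-Velez and Seccia \cite[Theorem 3.2]{JS}.

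\begin{theoremx}[Theorem \ref{main}]\label{A}
For every field $K$ and every connected graph $G\neq\Kn$ on $[n]$,
$$
{\rm v}_{\JK}(J_G)=\min\{|B|\mid B\in\Dc\}=\gamma_c(G).
$$
For $G=\Kn$, the left-hand side is $0$.
\end{theoremx}

Several proofs are known. The original one computes the whole ideal $(J_G:\JK)$
by induction on $n$, using the Gr\"obner basis of admissible paths \cite{HHHKR}
and the colon ideals of Mohammadi and Sharifan \cite{MS}. Independently,
Ambhore, Saha and Sengupta \cite[Theorem 3.6]{ASS} derived an equivalent
formula, in terms of completion sets, from the primary decomposition of $J_G$
and a lemma on intersections of ideals. Liwski gave two further proofs over
$\mathbb{C}$ (\cite[Theorem 3.9]{L1}, \cite[Section 5]{L2}). They start from
the primary decomposition, identify connected dominating sets with transversals
of the nonempty cut sets, and need an auxiliary ideal to be radical. Shen and
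Zhu \cite[Theorem 3.3]{SZ} extended the formula to generalized binomial edge
ideals, and Kumar and Liwski \cite{KL} reproved that extension from the minimal
primes, through their theory of coordinate-saturated ideals.

The proof given here removes the structure theory of $J_G$ from the argument.
It works with the defining generators and with the definition of the v-number.
Its only algebraic prerequisite is that $\JK$ is the kernel of the substitution
$\varphi\colon y_k\mapsto tx_k$, and we include the few lines that prove this.
The main step is the lower bound (Proposition \ref{cut}): if
$f\JK\subseteq J_G$, one application of the Leibniz rule shows that the support
of every monomial of $\varphi(f)$ belongs to $\Dc$.

Some ingredients have precedents. The upper bound (Lemma \ref{path}) uses the
same monomial as \cite{JS,ASS}, and the path relation behind it is standard;
see \cite[Theorem 3.7]{MS}. Bounding the degree of $f$ by the size of a support
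is also the method of \cite[Section 6]{RPA} and \cite[Section 3]{DKK}, where it
is combined with the minimal primes to treat special families of graphs.
Components of the subgraph induced on a support appear in the membership
criterion for binomials in \cite[Lemma 2.4]{BBS}. Our contribution is the
differentiation argument.

Section \ref{prelim} fixes the notation, Section \ref{proof} contains the
proof, and Section \ref{ex} illustrates it on a path.

\section{Preliminaries}\label{prelim}

We need two well-known elementary facts, one algebraic and one combinatorial.
Both are proved here.

\subsection{Binomial edge ideals}
From now on $S=K[x_1,\dots,x_n,y_1,\dots,y_n]$. For distinct $i,j\in[n]$ put
$f_{ij}:=x_iy_j-x_jy_i$, so that $f_{ji}=-f_{ij}$. The \emph{binomial edge
ideal} of $G$, introduced in \cite{HHHKR,Oht}, is
$$
J_G:=(f_{ij}\mid \{i,j\}\in E(G))\subseteq \JK .
$$
Consider the $K$-algebra homomorphism
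$$
\varphi\colon S\longrightarrow K[x_1,\dots,x_n,t],\qquad
x_k\mapsto x_k,\quad y_k\mapsto tx_k .
$$
The \emph{support} of a monomial $u\in K[x_1,\dots,x_n,t]$ is the set of all
$k\in[n]$ such that $x_k$ divides $u$. For $B\subseteq[n]$ we put
$x_B:=\prod_{k\in B}x_k$, with $x_\emptyset=1$.

\begin{remark}\label{kernel}
We have $\ker\varphi=\JK$; in particular, $\JK$ is prime and contains no
monomial. Indeed, $\varphi(f_{ij})=0$. Conversely, two monomials with the same
image have the same multiset of indices and the same number of $y$-factors. One
is therefore obtained from the other by exchanges
$x_iy_j\leftrightarrow x_jy_i$, so they are congruent modulo $\JK$. Since
$\varphi$ sends monomials to monomials, the differences of such pairs span
$\ker\varphi$.
\end{remark}

\subsection{Connected domination}
Let $G_W$ denote the subgraph of $G$ induced on $W\subseteq[n]$. An edge is a
path without inner vertices, so $B\in\Dc$ if and only if
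\begin{equation}\label{D}
\text{any two distinct $i,j\in[n]$ are joined by a path in $G_{B\cup\{i,j\}}$.}
\end{equation}

\begin{remark}\label{cds}
If $G\neq\Kn$ is connected, then $\Dc$ is the family of connected dominating
sets, as observed in \cite{JS}. Indeed, for a connected dominating set $B$,
every graph $G_{B\cup\{i,j\}}$ is connected. Conversely, let $B$ satisfy
\eqref{D}. Then $B\neq\emptyset$, because $G$ has two non-adjacent vertices.
Taking $i,j\in B$ shows that $G_B$ is connected. Taking $i\notin B$ and
$j\in B$ shows that $i$ has a neighbour in $B$.
\end{remark}

\section{The v-number at the complete graph}\label{proof}

We first prove the formula, and then show that the same argument recovers the
colon ideal computed in \cite{JS}.

\subsection{v-numbers, paths and cuts}

\begin{theorem}\label{main}
If $G$ is a connected graph on $[n]$, then $\JK$ is an associated prime of
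$J_G$ and
$$
{\rm v}_{\JK}(J_G)=\min\{|B|\mid B\in\Dc\}=
\begin{cases}
\gamma_c(G) & \text{if } G\neq\Kn,\\
0 & \text{if } G=\Kn.
\end{cases}
$$
\end{theorem}

For the upper bound we turn a path into a relation among the minors.

\begin{lemma}\label{path}
If $B\in\Dc$, then $(J_G:x_B)=\JK$.
\end{lemma}

\begin{proof}
Given $i\neq j$, take a path $i=k_0,k_1,\dots,k_r=j$ in $G_{B\cup\{i,j\}}$. The
fractions $f_{kl}/(x_kx_l)=y_l/x_l-y_k/x_k$ telescope along it, so
$$
x_Bf_{ij}=\sum_{q=1}^{r}\frac{x_Bx_ix_j}{x_{k_{q-1}}x_{k_q}}\,f_{k_{q-1}k_q}.
$$
The coefficients are monomials, since $k_{q-1}$ and $k_q$ are distinct elements
of $B\cup\{i,j\}$. Hence $\JK\subseteq(J_G:x_B)\subseteq(\JK:x_B)$, and the
last ideal is $\JK$ by Remark \ref{kernel}.
\end{proof}

For the lower bound we turn a relation back into a path.

\begin{proposition}\label{cut}
Let $f\in S$ and $i\neq j$ satisfy $ff_{ij}\in J_G$. If $B$ is the support of a
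monomial $u$ occurring in $\varphi(f)$, then $i$ and $j$ are joined by a path
in $G_{B\cup\{i,j\}}$.
\end{proposition}

\begin{proof}
Let $U$ be the vertex set of the component of $i$ in $G_{B\cup\{i,j\}}$, and
suppose that $j\notin U$. The derivation
$\delta:=\sum_{k\in[n]\setminus U}x_k\,\partial/\partial y_k$ of $S$ satisfies
$$
\delta(f_{kl})=
\begin{cases}
x_kx_l & \text{if } k\in U \text{ and } l\notin U,\\
0 & \text{if } k,l\in U \text{ or } k,l\notin U.
\end{cases}
$$
Since $\varphi(f_{kl})=0$, the Leibniz rule gives
$\varphi(\delta(hf_{kl}))=\varphi(h)\,\delta(f_{kl})$ for all $h\in S$.
Applying $\varphi\circ\delta$ to an expression
$ff_{ij}=\sum_{\{k,l\}\in E(G)}h_{kl}f_{kl}$, we obtain
\begin{equation}\label{key}
\varphi(f)\,x_ix_j\in(x_kx_l\mid \{k,l\}\in E(G),\ k\in U,\ l\notin U).
\end{equation}
This is a monomial ideal of $K[x_1,\dots,x_n,t]$, so one of the listed
generators $x_kx_l$ divides $ux_ix_j$. Then $l$ lies in $B\cup\{i,j\}$ and is
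adjacent to $k\in U$. Thus $l\in U$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
As $G$ is connected, $[n]\in\Dc$. Choose $A\in\Dc$ of least size. By Lemma
\ref{path}, the prime $\JK$ is associated to $J_G$ and
${\rm v}_{\JK}(J_G)\leq|A|$.

Now let $f\in S_d$ satisfy $(J_G:f)=\JK$. Since $x_A\notin\JK$, we have
$x_Af\notin J_G$, that is, $f\notin(J_G:x_A)=\ker\varphi$. So some monomial
occurs in $\varphi(f)$. It has degree $d$ in $x_1,\dots,x_n$, and its support
$B$ satisfies \eqref{D} by Proposition \ref{cut}. Therefore $d\geq|B|\geq|A|$.

Finally, $|A|=\gamma_c(G)$ for $G\neq\Kn$ by Remark \ref{cds}, while
$A=\emptyset$ for $G=\Kn$.
\end{proof}

\subsection{The colon ideal}
In \cite{JS}, Theorem \ref{main} is deduced from a description of $(J_G:\JK)$.
We did not need that description, but it also follows quickly from Proposition
\ref{cut}. Here, and only here, we use that $J_G$ is a radical ideal
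\cite[Corollary 2.2]{HHHKR}.

\begin{corollary}[{\cite[Proposition 3.6]{JS}}]
Let $G$ be connected, and let $M$ be the ideal generated by the monomials
$\prod_{k\in C}x_k\prod_{k\in D}y_k$ with $C\cap D=\emptyset$ and
$C\cup D\in\Dc$. Then $(J_G:\JK)=J_G+M$.
\end{corollary}

\begin{proof}
Suppose that a monomial $m$ is divisible by $x_k$ or $y_k$ for each inner
vertex $k$ of a path from $i$ to $j$. Then $mf_{ij}\in J_G$, by induction on
the length of the path and the standard identities
$$
x_kf_{ij}=x_jf_{ik}+x_if_{kj},\qquad y_kf_{ij}=y_jf_{ik}+y_if_{kj}.
$$
Hence $J_G+M\subseteq(J_G:\JK)$.

Conversely, let $f\in(J_G:\JK)$. By Proposition \ref{cut}, each monomial of
$\varphi(f)$ has its support in $\Dc$, so the monomials of $S$ that map to it
lie in $M$. Thus $\varphi(f)=\varphi(g)$ for some $g\in M$. Now $f-g$ lies both
in $\JK$ and in $(J_G:\JK)$. It follows that $(f-g)^2\in J_G$, and so
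$f-g\in J_G$.
\end{proof}

\section{An example}\label{ex}

We close by running both halves of the proof on a small graph.

\begin{example}
Let $G$ be the path with edges $\{1,2\},\{2,3\},\{3,4\}$. Its smallest
connected dominating set is $B=\{2,3\}$. For $(i,j)=(1,4)$, the sum in Lemma
\ref{path} reads
$$
x_2x_3f_{14}=x_3x_4f_{12}+x_1x_4f_{23}+x_1x_2f_{34}.
$$
In the other direction, suppose that $ff_{14}\in J_G$. The computation leading
to \eqref{key} is valid for any set $U$ that contains $i$ but not $j$. With
$U=\{1\}$ and $U=\{1,2,3\}$ it gives
$$
\varphi(f)\,x_1x_4\in(x_1x_2)\qquad\text{and}\qquad
\varphi(f)\,x_1x_4\in(x_3x_4).
$$
So $x_2x_3$ divides $\varphi(f)$, and $\deg f\geq2$ unless
$f\in J_{\mathcal{K}_4}$.

It is essential to look at the monomials of $\varphi(f)$ rather than those of
$f$. The form $f=x_2x_3+f_{12}$ satisfies $(J_G:f)=J_{\mathcal{K}_4}$ and has
the term $x_1y_2$, although $\{1,2\}$ does not dominate $G$.
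\end{example}

\begin{thebibliography}{HHHKR10}

\bibitem[ASS24]{ASS}
S.~B. Ambhore, K.~Saha and I.~Sengupta,
\emph{The v-number of binomial edge ideals},
Acta Math. Vietnam. \textbf{49} (2024), 611--628.

\bibitem[BBS16]{BBS}
M.~Badiane, I.~Burke and E.~Sk\"oldberg,
\emph{The universal Gr\"obner basis of a binomial edge ideal},
arXiv:1601.04575.

\bibitem[CST+20]{CSTPV}
S.~M. Cooper, A.~Seceleanu, \c{S}.~O. Toh\u{a}neanu, M.~Vaz Pinto and
R.~H. Villarreal,
\emph{Generalized minimum distance functions and algebraic invariants of
Geramita ideals},
Adv. in Appl. Math. \textbf{112} (2020), 101940.

\bibitem[DKK26]{DKK}
K.~K. Das, R.~Kumar and P.~Kushwaha,
\emph{The v-number of binomial edge ideal of block graphs},
arXiv:2612.41228.

\bibitem[HHHKR10]{HHHKR}
J.~Herzog, T.~Hibi, F.~Hreinsd\'ottir, T.~Kahle and J.~Rauh,
\emph{Binomial edge ideals and conditional independence statements},
Adv. in Appl. Math. \textbf{45} (2010), 317--333.

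\bibitem[JS24]{JS}
D.~Jaramillo-Velez and L.~Seccia,
\emph{Connected domination in graphs and v-numbers of binomial edge ideals},
Collect. Math. \textbf{75} (2024), 771--793.
Numbering as in arXiv:2304.04898.

\bibitem[JV21]{JV}
D.~Jaramillo and R.~H. Villarreal,
\emph{The v-number of edge ideals},
J. Combin. Theory Ser. A \textbf{177} (2021), 105310.

\bibitem[KL26]{KL}
M.~Kumar and E.~Liwski,
\emph{v-number of Lov\'asz--Saks--Schrijver ideals and (parity) binomial edge
ideals of graphs},
arXiv:2608.01199.

\bibitem[Liw25]{L1}
E.~Liwski,
\emph{The v-number of binomial edge ideals: minimal cuts and cycle graphs},
arXiv:2507.02161.

\bibitem[Liw26]{L2}
E.~Liwski,
\emph{Combinatorial bounds for the v-number of binomial edge ideals},
arXiv:2610.18213.

\bibitem[MS14]{MS}
F.~Mohammadi and L.~Sharifan,
\emph{Hilbert function of binomial edge ideals},
Comm. Algebra \textbf{42} (2014), 688--703.

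\bibitem[Oht11]{Oht}
M.~Ohtani,
\emph{Graphs and ideals generated by some 2-minors},
Comm. Algebra \textbf{39} (2011), 905--917.

\bibitem[RPA26]{RPA}
S.~A. Rather, S.~Pirzada and M.~Aijaz,
\emph{Binomial edge ideals of bipartite complements of even cycles},
arXiv:2609.32860.

\bibitem[SZ26]{SZ}
Y.-H. Shen and G.~Zhu,
\emph{The v-number of generalized binomial edge ideals of some graphs},
arXiv:2603.29516.

\end{thebibliography}

\end{document}
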